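\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}_d}
\def\ol{\overline}
\def\eps{\varepsilon}

\title{A short proof of the quenched asymptotics for Brownian motion\\
in a renormalized Poisson potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ol V$ be the Riesz potential, with kernel $|x|^{-p}$, of a compensated
Poisson field on $\R^d$, and let $B_s$ be an independent Brownian motion.
X.~Chen found the almost sure behavior of
\[
\log\E_0\exp\Big\{\pm\theta\int_0^t\ol V(B_s)\,ds\Big\}\qquad(t\to\infty).
\]
We give a short, self-contained proof of both of his limit theorems, with their
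constants and for the full range of parameters. The environment enters only
through Laplace transforms of single Poisson integrals and the number of Poisson
points in a small ball.
\end{abstract}

\section{Introduction}

A Brownian particle $B_s$ travels in $\R^d$ among fixed obstacles of unit mass.
The obstacles form a Poisson field $\omega(dx)$ of intensity $dx$, independent
of the particle. We write $\P,\E$ for probability and expectation over the
field, and $\P_x,\E_x$ for those over the Brownian motion started at $x$. If an
obstacle at $y$ creates the potential $K(y-x)$ at $x$, the total potential is
$V(x)=\int K(y-x)\,\omega(dy)$.

For the power law
\[
K(x)=|x|^{-p},\qquad d/2<p<d,
\]
which includes gravitational attraction, $V$ is infinite everywhere. Chen and
Kulik \cite{CK} replaced it by the renormalized potential
\begin{equation}
\ol V(x)=\int_{\R^d}K(y-x)\,\ol\omega(dy),\qquad \ol\omega(dy)=\omega(dy)-dy.
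\end{equation}
The quenched moments
\begin{equation}\label{moments}
\E_0\exp\Big\{-\theta\int_0^t\ol V(B_s)\,ds\Big\}\quad\text{and}\quad
\E_0\exp\Big\{\theta\int_0^t\ol V(B_s)\,ds\Big\}
\end{equation}
are the partition functions of the particle, and they solve the corresponding
parabolic Anderson models. The first is always finite. The second is finite for
$p<2$ and infinite for $p>2$ \cite{CK}. At $p=2$ it is finite exactly when
$\theta\le1/16$ \cite{CR,NS}.

We recall the results closest to our subject. For bounded, compactly supported
shapes, the logarithm of the negative moment of $V$ has order $-t(\log t)^{-2/d}$
(Sznitman \cite{Sz}), and that of the positive moment has order
$t\log t/\log\log t$ (Carmona and Molchanov \cite{CM}). The shapes
$|x|^{-p}\wedge1$ with $d<p<d+2$ were studied by Pastur \cite{Pa} and
Fukushima \cite{Fu}, and by Wang \cite{Wa} for L\'evy processes. Klopp and Pastur
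\cite{KP} found the Lifshitz tails for attractive singular shapes.

The asymptotics of \eqref{moments} are due to Chen \cite{Ch}. His proof rests on
large deviations for suprema of Poisson integrals over a sphere in a Sobolev
space. The purpose of this paper is to prove the same theorems without studying
such suprema. No result of \cite{Ch} is used. Beyond elementary probability, we
need the exponential formula for Poisson integrals, the Sobolev embedding, and
the Feynman--Kac formula for bounded potentials. Each is stated where it is
first used.

\section{Main theorems and strategies}

Let $\omega_d$ denote the volume of the unit ball. For $p<\min\{2,d\}$, let
$\sigma(d,p)$ be the least constant $C$ for which
\begin{equation}\label{sigma}
\int_{\R^d}\frac{f^2(x)}{|x|^p}\,dx\le C\|f\|_2^{2-p}\|\nabla f\|_2^p,
\qquad f\in W^{1,2}(\R^d).
\end{equation}

\begin{theorem}[Chen \cite{Ch}]\label{thm-}
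Let $d/2<p<d$ and $\theta>0$. Then, $\P$-almost surely,
\[
\lim_{t\to\infty}\frac{1}{t(\log t)^{(d-p)/d}}
\log\E_0\exp\Big\{-\theta\int_0^t\ol V(B_s)\,ds\Big\}
=\frac{\theta d^2}{d-p}\Big(\frac{\omega_d}{d}\,\Gamma\Big(\frac{2p-d}{p}\Big)\Big)^{p/d}.
\]
\end{theorem}

\begin{theorem}[Chen \cite{Ch}]\label{thm+}
Let $d/2<p<\min\{2,d\}$ and $\theta>0$. Then, $\P$-almost surely,
\begin{multline*}
\lim_{t\to\infty}\frac1t\Big(\frac{\log\log t}{\log t}\Big)^{2/(2-p)}
\log\E_0\exp\Big\{\theta\int_0^t\ol V(B_s)\,ds\Big\}\\
=\frac12\,p^{p/(2-p)}(2-p)^{(4-p)/(2-p)}
\Big(\frac{d\theta\,\sigma(d,p)}{2+d-p}\Big)^{2/(2-p)}.
\end{multline*}
\end{theorem}

We first rewrite the constants. Let $\F=\{g\in C_c^\infty(\R^d):\|g\|_2=1\}$ and
\[
\lambda(U)=\sup_{g\in\F}\Big\{\int Ug^2\,dx-\frac12\|\nabla g\|_2^2\Big\},
\qquad \Psi(u)=e^u-1-u.
\]
Two short computations, given in the Appendix, show that for $\beta,a>0$
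\begin{align}
\Phi(\beta)&:=\int\Psi(-\beta K)\,dx
=\frac{p\,\omega_d}{d-p}\,\Gamma\Big(\frac{2p-d}{p}\Big)\beta^{d/p},\label{Phi}\\
M(a)&:=\lambda(aK)=\frac{2-p}{2}\,p^{p/(2-p)}\big(a\,\sigma(d,p)\big)^{2/(2-p)}
\qquad(p<2).\label{M}
\end{align}
Set
\[
\beta_*=\Big(\frac{\omega_d}{d}\,\Gamma\Big(\frac{2p-d}{p}\Big)\Big)^{-p/d},\qquad
m=\Phi'(\beta_*)=\frac{d^2}{(d-p)\beta_*},\qquad c_*=\frac{d(2-p)}{2+d-p}.
\]
Since $\Phi(\beta_*)=pd/(d-p)$, we have
\begin{equation}\label{legendre}
\beta_*m-\Phi(\beta_*)=d.
\end{equation}
For large $R$ put $L=\log R$ and, when $p<2$,
\[
N=L/\log L,\qquad \ell=N^{-1/(2-p)}.
\]
We treat the two theorems together, with the notation
\[
\begin{array}{llll}
\text{Theorem \ref{thm-}:}\quad&\xi=-\ol V,\quad& h(R)=L^{(d-p)/d},&\Lambda(\theta)=\theta m;\\[3pt]
\text{Theorem \ref{thm+}:}&\xi=\ol V,& h(R)=N^{2/(2-p)}=\ell^{-2}=N\ell^{-p},\quad&
\Lambda(\theta)=M(\theta c_*).
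\end{array}
\]
Both theorems then assert that
\begin{equation}\label{goal}
\lim_{t\to\infty}\frac1{t\,h(t)}\log\E_0\exp\Big\{\theta\int_0^t\xi(B_s)\,ds\Big\}
=\Lambda(\theta)\qquad\text{a.s.-}\P.
\end{equation}

The particle goes to the best place within a distance $R$ of about $t$ and stays
there. In Theorem \ref{thm-} this is a point where $-\ol V\approx mh(R)$, and $m$
is determined by the law of $\ol V(0)$ alone, as in Pastur's work \cite{Pa}. In
Theorem \ref{thm+} it is a cluster of about $c_*N$ obstacles, so tight that it
acts as a single obstacle of that mass. This is the mechanism behind the
Lifshitz tails of \cite{KP}. Clusters also appear in the heuristics of
\cite[Section 2]{Ch} and govern the case $p=2$ \cite{CR,NS}. Three observations
turn this picture into a proof.

First, the upper bound does not require the supremum of any random field. It is
enough that the excess of the field over a given level be small in
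$\mathcal L^q$. By Fubini's theorem, this is a statement about one point.

Second, the form $\int Ug^2$ is linear in $U$, so $n$ obstacles in any position
gain no more than one obstacle of mass $n$. After localization to small balls,
the upper bound in Theorem \ref{thm+} is a matter of counting points.

Third, the lower bound needs only one test function $g$, moved along a straight
line. Lemma \ref{lowerFK} accounts for the journey and the stay in one
inequality, and asks only that the potential be integrable. This matters when
$p\ge2$. In \cite[Section 6]{Ch}, the journey is removed by H\"older's inequality,
which for Theorem \ref{thm-} brings in the second moment in \eqref{moments} with
a large coefficient. That moment is infinite for $p\ge2$, so that step, as
written, applies only to $p<2$. The argument below covers all $d/2<p<d$.

From \cite{Ch} we keep the decomposition by the range of the path in Section
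\ref{upper} and the lattice of independent trial sites in Section \ref{lower}.
The analytic tools are classical and are credited as they appear.

Section \ref{poisson} contains the estimates on the Poisson field, and Section
\ref{FK} two deterministic Feynman--Kac bounds. The upper and lower bounds in
\eqref{goal} are proved in Sections \ref{upper} and \ref{lower}.

\medskip\noindent\textbf{Conventions.}
The radius $R$ runs through the powers of $2$, so that $R^{-\eta}$ is summable
for each $\eta>0$. \emph{Eventually} means $\P$-almost surely for all large such
$R$. We often write $h$ for $h(R)$. The closed ball of center $x$ and radius $r$
is $B(x,r)$, and $\varphi_s$ is the density of $B_s$ under $\P_0$. Constants $C$
may change from line to line, but do not depend on $R$, $t$ or $\omega$. For
$g\in\F$ and a locally integrable $\zeta$, we write
\[
\zeta_g(z)=\int\zeta(z+x)g^2(x)\,dx.
\]

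\section{Estimates for Poisson integrals}\label{poisson}

The map $f\mapsto\int f\,d\ol\omega$ is linear and continuous from
$\mathcal L^1+\mathcal L^2$ to $\mathcal L^1(\P)$, and $K\in\mathcal L^1+\mathcal L^2$.
Thus $\ol V$ is a stationary integrable field, of which we fix a jointly
measurable version. By Fubini's theorem, $\P$-almost surely,
\begin{equation}\label{integrable}
\E_0\int_0^t|\ol V(B_s)|\,ds<\infty\qquad\text{for all }t.
\end{equation}
Lebesgue null sets do not affect these time integrals. Being linear and
continuous, the integral commutes with averaging: for each $g\in\F$ and $z$,
\begin{equation}\label{smooth}
\ol V_g(z)=\int k(y-z)\,\ol\omega(dy)\quad\text{a.s.},\qquad k=K*g^2.
\end{equation}
The function $k$ is continuous and bounded, and $k(y)/K(y)\to1$ as $|y|\to\infty$.
In particular $k\le CK$, with $C$ depending on $g$.

For $f\in\mathcal L^1+\mathcal L^2$ bounded above, the exponential formula reads
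\begin{equation}\label{exp}
\log\E\exp\Big\{\int f\,d\ol\omega\Big\}=\int\Psi(f)\,dy.
\end{equation}
In particular, $\log\E e^{-\beta\ol V(0)}=\Phi(\beta)$. Note that $\Psi\ge0$, and
that $\Psi(u)\le u^2$ for $u\le1$.

\begin{lemma}\label{union}
\textup{(a)} For each $R$, let $\{X_z\}$ be a family of at most $CR^d$ random
variables with $\E e^{X_z}\le C$. Then $\max_zX_z\le(d+1)L$ eventually.

\textup{(b)} For each $R$, let $F$ be a stationary measurable field, and let $b_0$
and $\mu\ge R^{-o(1)}$ be numbers such that
\[
\E e^{\mu(F(0)-b_0)}\le CR^{-d-\eta}
\]
for a fixed $\eta>0$. Put $W=(F-b_0)^+1_{B(0,R)}$. Then $\|W\|_q\to0$ almost
surely, for each $1\le q<\infty$.
\end{lemma}

\begin{proof}
In (a), the bound fails with probability at most $CR^{-1}$, and the
Borel--Cantelli lemma applies. In (b), the inequality
$(u^+)^q\le(q/\mu)^qe^{\mu u}$ gives $\E\|W\|_q^q\le R^{-\eta+o(1)}$. Hence
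$\sum_R\|W\|_q^q<\infty$ almost surely.
\end{proof}

The next two lemmas give the probability of a good site in each theorem.

\begin{lemma}\label{tail}
Fix $g\in\F$ and $a<m$. Let $k=K*g^2$ and $\rho=e^{\sqrt L}$. There is $\eta>0$
such that, for large $R$,
\[
\P\Big\{-\int_{B(0,\rho)}k\,d\ol\omega\ge aL^{(d-p)/d}\Big\}\ge R^{-d+\eta}.
\]
\end{lemma}

\begin{proof}
Let $X=-L^{-(d-p)/d}\int_{B(0,\rho)}k\,d\ol\omega$. For each $\beta>0$, formula
\eqref{exp} and the substitution $y=L^{1/d}x$ give
\[
\frac1L\log\E e^{\beta LX}
=\int_{|x|\le\rho L^{-1/d}}\Psi\big(-\beta L^{p/d}k(L^{1/d}x)\big)\,dx
\longrightarrow\Phi(\beta),
\]
since the integrand tends to $\Psi(-\beta K)$ and is dominated by $\Psi(-C\beta K)$.

We conclude by Cram\'er's change of measure, as in the G\"artner--Ellis theorem.
The function $\beta\Phi'(\beta)-\Phi(\beta)$ is strictly increasing. By
\eqref{legendre}, we can therefore choose $\beta<\beta_*$ and $\eps>0$ with
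\[
\Phi'(\beta)-\eps\ge a,\qquad I:=\beta(\Phi'(\beta)+\eps)-\Phi(\beta)<d.
\]
Let $d\widetilde\P=e^{\beta LX}d\P/\E e^{\beta LX}$. For $|s|<\beta$ we have
$L^{-1}\log\widetilde\E e^{sLX}\to\Phi(\beta+s)-\Phi(\beta)$. Chebyshev's inequality,
with small $s$ of either sign, shows that the event
$A=\{|X-\Phi'(\beta)|\le\eps\}$ has $\widetilde\P(A)\to1$. Hence
\[
\P\{X\ge a\}\ge\widetilde\P(A)\,e^{-\beta L(\Phi'(\beta)+\eps)}\,\E e^{\beta LX}
=R^{-I+o(1)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{cluster}
Let $p<2$ and $c>0$, and let $r=r(R)$ satisfy $\log r\sim\log\ell$. Then
\[
\P\{\omega(B(0,r))\ge cN\}=R^{-dc/c_*+o(1)}.
\]
\end{lemma}

\begin{proof}
With $v=\omega_dr^d$ and $n=\lceil cN\rceil$, the probability lies between
$e^{-v}v^n/n!$ and $v^n/n!$. Here $v\to0$, $\log n!\sim cL$ and
$n\log(1/v)\sim cdL/(2-p)$. Finally, $1+d/(2-p)=d/c_*$.
\end{proof}

\section{Two Feynman--Kac bounds}\label{FK}

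Fix $q>\max\{1,d/2\}$. In the setting of Theorem \ref{thm+} we also require
$q<d/p$, so that $K1_{B(0,1)}\in\mathcal L^q$. H\"older's inequality and the
Sobolev embedding $W^{1,2}\subset\mathcal L^{2q/(q-1)}$ give
\begin{equation}\label{sobolev}
\int|U|g^2\,dx\le C\|U\|_q\Big(\|g\|_2^2+\frac12\|\nabla g\|_2^2\Big).
\end{equation}
Consequently,
\begin{equation}\label{small}
\lambda(U)\le1\quad\text{whenever $\|U\|_q$ is small enough.}
\end{equation}

The upper bound is the standard combination of Khas'minskii's lemma \cite{Kh}
with the $\mathcal L^2$ bound for the semigroup; compare \cite{Si} and
\cite[Section 3.1]{Sz}.

\begin{lemma}\label{upperFK}
There is $C=C(d,q)$ such that, for $0\le U\in\mathcal L^q$ and $t,R\ge1$,
\[
\E_0\Big[\exp\Big\{\int_0^tU(B_s)\,ds\Big\};\,|B_t|\le R\Big]
\le CR^{d/2}(1+\|U\|_q)^Ce^{t\lambda(U)}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $U$ is bounded. By the Feynman--Kac
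formula, $S_tf(x)=\E_x[e^{\int_0^tU(B_s)ds}f(B_t)]$ is then the self-adjoint
semigroup generated by $\frac12\Delta+U$, and its norm on $\mathcal L^2$ is
$e^{t\lambda(U)}$. Note that $\lambda(U)\ge\lambda(0)=0$.

H\"older's inequality gives $\E_xU(B_s)\le s^{-d/(2q)}\|U\|_q$. Hence
$\sup_x\E_x\int_0^\delta2U(B_s)\,ds\le1/2$ for
\[
\delta=c\,(1+\|U\|_q)^{-2q/(2q-d)},
\]
where $c=c(d,q)\in(0,1)$. By the Markov property, the $n$th term in the power
series of $\E_0\exp\{\int_0^\delta2U(B_s)ds\}$ is at most $2^{-n}$, so the sum is
at most $2$. The Cauchy--Schwarz inequality now gives
$S_\delta f(0)\le\sqrt2\,\delta^{-d/4}\|f\|_2$. Take $f=S_{t-\delta}1_{B(0,R)}$.
\end{proof}

For the lower bound we test the logarithm of the solution against $g^2$. This is
the device of Nash \cite{Na} and Moser \cite{Mo}; see \cite{Zh} for its use in
heat equations with a potential. Here the test function moves with time.

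\begin{lemma}\label{lowerFK}
Suppose that $J_t:=\E_0\int_0^t|\zeta(B_s)|\,ds$ is finite for all $t$. Let
$g\in\F$ and $\kappa=\sup g^2/\varphi_1$. Then for every continuous, piecewise
linear path $\gamma:[0,t]\to\R^d$ with $\gamma_0=0$,
\[
\log\E_0\exp\Big\{\int_0^{t+1}\zeta(B_s)\,ds\Big\}
\ge\int_0^t\Big\{\zeta_g(\gamma_s)-\frac12\|\nabla g\|_2^2-\frac12|\dot\gamma_s|^2\Big\}ds
-\kappa(1+J_1).
\]
\end{lemma}

\begin{proof}
Assume first that $\zeta\in C_c^\infty$. By the Feynman--Kac formula,
$w(s,x)=\log\E_x\exp\{\int_0^s\zeta(B_v)dv\}$ is a classical solution of
\[
\partial_sw=\tfrac12\Delta w+\tfrac12|\nabla w|^2+\zeta,\qquad w(0,\cdot)=0.
\]
Put $H(s)=\int w(t-s,\gamma_s+x)g^2(x)\,dx$. Integrating by parts and completing
the square,
\begin{align*}
-H'(s)&=\zeta_g(\gamma_s)
+\int\Big\{\frac12|g\nabla w|^2-g\nabla w\cdot(\nabla g+g\dot\gamma_s)\Big\}dx\\
&\ge\zeta_g(\gamma_s)-\frac12\int|\nabla g+g\dot\gamma_s|^2dx
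=\zeta_g(\gamma_s)-\frac12\|\nabla g\|_2^2-\frac12|\dot\gamma_s|^2,
\end{align*}
because $\int g\nabla g\,dx=0$. Since $H(t)=0$, the time integral in the statement
is at most $H(0)$.

The variable $D=g^2(B_1)/\varphi_1(B_1)$ satisfies $0\le D\le\kappa$ and
$\E_0D=1$. By the Markov property and Jensen's inequality for the law $D\,d\P_0$,
\[
e^{w(t+1,0)}\ge\frac1\kappa\,\E_0\Big[D\exp\Big\{\int_0^1\zeta(B_s)\,ds+w(t,B_1)\Big\}\Big]
\ge\frac1\kappa\,e^{-\kappa J_1+H(0)}.
\]
As $\log\kappa\le\kappa$, this proves the lemma for $\zeta\in C_c^\infty$.

For general $\zeta$, let $\nu$ be the finite measure with density
$\int_0^{t+1}\varphi_s\,ds$. This density is bounded below on compact sets, so the
right-hand side of the asserted inequality is continuous in
$\zeta\in\mathcal L^1(\nu)$. Approximate $\zeta\wedge n$ in $\mathcal L^1(\nu)$ by
functions in $C_c^\infty$ that are bounded above by $n$. The left-hand sides
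converge by bounded convergence, so the inequality holds for $\zeta\wedge n$.
Now use $\zeta\wedge n\le\zeta$ on the left and let $n\to\infty$ on the right.
\end{proof}

\section{Upper bounds}\label{upper}

\begin{lemma}\label{majorant}
Let $\theta,\eps>0$. Eventually, there are a number $b$ and a function $U\ge0$
such that
\[
\theta\xi\le b+U\ \text{ a.e.\ on }B(0,R),\qquad \|U\|_q\le R^{d+1},\qquad
b+\lambda(U)\le(\Lambda(\theta)+\eps)h(R).
\]
\end{lemma}

\begin{proof}
\emph{The case $\xi=-\ol V$.} Let $a>m$, and take $F=-\ol V$,
$\mu=\beta_*L^{p/d}$ and $b_0=ah$. By \eqref{Phi}, \eqref{exp} and \eqref{legendre},
\[
\E e^{\mu(F(0)-b_0)}=R^{\Phi(\beta_*)-\beta_*a}=R^{-d-\beta_*(a-m)}.
\]
So the function $W$ of Lemma \ref{union}(b) has $\|W\|_q\to0$. By \eqref{small},
$b=\theta ah$ and $U=\theta W$ have the required properties if $a$ is close to $m$.

\emph{The case $\xi=\ol V$.} Let $r=\ell(\log L)^{2/p}$. Then $r\to0$,
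$r^{-2}=o(h)$, and $r^{-p}L=h/\log L=o(h)$. On $B(0,R)$ we have $\ol V\le F+G$, where
\[
F(x)=\int_{|y-x|>r}K(y-x)\,\ol\omega(dy),\qquad
G(x)=1_{B(0,R)}(x)\int_{B(x,r)}K(y-x)\,\omega(dy).
\]
Since $r^pK\le1$ outside $B(0,r)$, formula \eqref{exp} gives
\[
\log\E e^{r^pF(0)}\le r^{2p}\int_{|y|>r}|y|^{-2p}\,dy=Cr^d.
\]
Thus Lemma \ref{union}(b) applies with $\mu=r^p$ and $b_0=(d+1)r^{-p}L=o(h)$, and
yields $W$ with $\|W\|_q\to0$. We take $b=\theta b_0$ and $U=\theta(G+W)$.

Fix $c>c_*$. Cover $B(0,R+1)$ by $R^{d+o(1)}$ balls of radius $r$. By Lemma
\ref{cluster} and the Borel--Cantelli lemma, eventually each of the concentric
balls of radius $3r$ contains at most $cN$ obstacles. Then
\begin{equation}\label{count}
\omega(B(z,2r))\le cN\qquad\text{for all }|z|\le R+1.
\end{equation}
Moreover, $\|G\|_q\le\omega(B(0,R+1))\,\|K1_{B(0,1)}\|_q\le R^{d+o(1)}$, which gives
the bound on $\|U\|_q$.

To estimate $\lambda(U)$ we use the IMS localization formula
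\cite[Section 3.1]{CFKS}, in place of the related lemma of G\"artner and K\"onig
\cite{GK} used in \cite{Ch}. Choose $\chi\in\F$ supported in $B(0,r)$ with
$\|\nabla\chi\|_2^2=Cr^{-2}$. For $g\in\F$ put $g_z(x)=g(x)\chi(x-z)$. Since
$\int\chi\nabla\chi\,dx=0$,
\begin{equation}\label{IMS}
\int g_z^2(x)\,dz=g^2(x),\qquad
\int\|\nabla g_z\|_2^2\,dz=\|\nabla g\|_2^2+Cr^{-2}.
\end{equation}
By \eqref{count}, on the support of $g_z$ the function $G$ is bounded by a sum of
at most $cN$ translates of $K$. For each translate and each $\alpha>0$, the
definition of $M$ gives
\[
\alpha\int K(y-x)g_z^2(x)\,dx
\le\frac1{cN}\Big\{M(\alpha cN)\|g_z\|_2^2+\frac12\|\nabla g_z\|_2^2\Big\}.
\]
Sum over the translates and integrate in $z$. By \eqref{IMS} and \eqref{M},
\[
\lambda(\alpha G)\le M(\alpha cN)+Cr^{-2}=(M(\alpha c)+o(1))h.
\]
Finally, $\lambda$ is convex. So for $0<\delta<1$, by \eqref{small},
\[
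\lambda(U)\le(1-\delta)\lambda\Big(\frac{\theta G}{1-\delta}\Big)
+\delta\lambda\Big(\frac{\theta W}{\delta}\Big)
\le\Big(M\Big(\frac{\theta c}{1-\delta}\Big)+o(1)\Big)h.
\]
It remains to take $c$ close to $c_*$ and $\delta$ small.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{goal}]
Let $B_t^*=\max_{s\le t}|B_s|$. By Lemmas \ref{upperFK} and \ref{majorant},
eventually, for all $t\ge1$,
\begin{equation}\label{ball}
\E_0\Big[\exp\Big\{\theta\int_0^t\xi(B_s)\,ds\Big\};\,B_t^*\le R\Big]
\le R^C\exp\{(\Lambda(\theta)+\eps)\,t\,h(R)\}.
\end{equation}
Let $R_t$ be the least power of $2$ above $t^{1+\eps}$. For $R>R_t$, combine the
Cauchy--Schwarz inequality, the Gaussian bound
$\P_0\{B_t^*>R/2\}\le2d\,e^{-R^2/(8dt)}$, and \eqref{ball} with $2\theta$ in place
of $\theta$. For large $t$ this gives
\[
\E_0\Big[\exp\Big\{\theta\int_0^t\xi(B_s)\,ds\Big\};\,\frac R2<B_t^*\le R\Big]
\le R^C\exp\Big\{-\frac{R^2}{16dt}+Ct\,h(R)\Big\}\le e^{-R/(32d)},
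\]
because $t\le R^{1/(1+\eps)}$. The sum of these terms over $R>R_t$ is at most $1$.
Using \eqref{ball} for $R=R_t$, we see that the upper limit in \eqref{goal} is at
most
\[
(\Lambda(\theta)+\eps)\lim_{t\to\infty}\frac{h(R_t)}{h(t)}.
\]
The last limit is a fixed power of $1+\eps$. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Lower bounds}\label{lower}

Let $\rho=e^{\sqrt L}$ and $Z_R=3\rho\Z^d\cap B(0,R)$. Then
$R^{d-o(1)}\le\#Z_R\le CR^d$, and the balls $B(z,\rho)$, $z\in Z_R$, are disjoint.
Suppose that to each $z\in Z_R$ we attach an event that depends only on the
obstacles in $B(z,\rho)$ and has probability at least $R^{-d+\eta}$, with
$\eta>0$ fixed. By independence, the probability that none of these events occurs
is at most $\exp\{-R^{\eta-o(1)}\}$. So eventually at least one of them occurs.

\begin{lemma}\label{site}
Let $\theta,\eps>0$. There are nonrandom functions $g=g_R\in\F$ with
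\begin{equation}\label{gbounds}
\sup g^2/\varphi_1\le R^{o(1)},\qquad\|\nabla g\|_2^2\le Ch(R),\qquad
\E e^{-\xi_g(0)}\le C,
\end{equation}
such that eventually some $z\in Z_R$ satisfies
\begin{equation}\label{good}
\theta\xi_g(z)-\frac12\|\nabla g\|_2^2\ge(\Lambda(\theta)-\eps)h(R).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $\xi=-\ol V$.} Take any $g\in\F$, the same for all $R$. The kernel
$k$ in \eqref{smooth} is bounded and square integrable, so \eqref{gbounds} follows
from \eqref{exp}. Write
\[
\xi_g(z)=-\int_{B(z,\rho)}k(y-z)\,\ol\omega(dy)-Y_z,\qquad
Y_z=\int_{|y-z|>\rho}k(y-z)\,\ol\omega(dy).
\]
Let $a<m$. By Lemma \ref{tail}, eventually the first term is at least $ah$ for
some $z\in Z_R$. For large $R$ we have $Lk\le1$ outside $B(0,\rho)$, and therefore
\[
\log\E e^{LY_z}\le L^2\int_{|y|>\rho}k^2\,dy\le CL^2\rho^{d-2p}\longrightarrow0.
\]
By Lemma \ref{union}(a), eventually $Y_z\le d+1$ for all $z\in Z_R$. Since
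$h\to\infty$, we obtain \eqref{good} when $a$ is close to $m$.

\emph{The case $\xi=\ol V$.} Choose $0<c<c_*$ and $f\in\F$ with
\[
\theta c\int Kf^2\,dx-\frac12\|\nabla f\|_2^2>M(\theta c_*)-\eps,
\]
and let $g(x)=\ell^{-d/2}f(x/\ell)$. Then $\sup g^2/\varphi_1\le C\ell^{-d}$ and
$\|\nabla g\|_2^2=h\|\nabla f\|_2^2$. By Jensen's inequality,
$\E e^{-\ol V_g(0)}\le\E e^{-\ol V(0)}=e^{\Phi(1)}$. This proves \eqref{gbounds}. By
\eqref{exp}, it also shows that $\int\Psi(-k)\,dy\le\Phi(1)$.

Let $r=\ell/\log L$. Since $k(y)=\ell^{-p}(K*f^2)(y/\ell)$ and $K*f^2$ is continuous,
\[
k(y)=\ell^{-p}\Big(\int Kf^2\,dx+o(1)\Big)\qquad\text{uniformly on }B(0,r).
\]
Write
\[
\xi_g(z)=\int_{B(z,r)}k(y-z)\,\omega(dy)-\int_{B(0,r)}k\,dy+Y_z,\qquad
Y_z=\int_{|y-z|>r}k(y-z)\,\ol\omega(dy).
\]
By Lemma \ref{cluster}, eventually some $z\in Z_R$ has $\omega(B(z,r))\ge cN$. For
this $z$, the first term is at least $h\,(c\int Kf^2dx-o(1))$. The second term is
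$O(\ell^{-p}r^d)=o(h)$. As $\Psi\ge0$, formula \eqref{exp} gives
$\E e^{-Y_z}\le e^{\Phi(1)}$ for every $z$. So by Lemma \ref{union}(a), eventually
$Y_z\ge-(d+1)L$ for all $z\in Z_R$, and $L=o(h)$. The choice of $c$ and $f$ now
gives \eqref{good}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{goal}]
Let $g$ be as in Lemma \ref{site}. By Jensen's inequality and stationarity,
\[
\E\exp\Big\{-\int_0^1\xi_g(sz)\,ds\Big\}\le\E e^{-\xi_g(0)}\le C.
\]
By Lemma \ref{union}(a), eventually
\begin{equation}\label{journey}
\int_0^1\xi_g(sz)\,ds\ge-(d+1)L\qquad\text{for all }z\in Z_R.
\end{equation}
Given a large $t$, let $R$ be the power of $2$ with $R\le t/\log t<2R$. Then
$R=o(t)$, $RL\le t$ and $h(R)\sim h(t)$. Take $z$ satisfying \eqref{good}, and let
\[
\gamma_s=\min\{s/R,1\}\,z,\qquad0\le s\le t-1.
\]
This path reaches $z$ at time $R$, at speed at most $1$, and then rests. By
\eqref{integrable}, Lemma \ref{lowerFK} applies to $\zeta=\theta\xi$. Together with
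\eqref{gbounds}--\eqref{journey}, it gives
\begin{align*}
\log\E_0\exp\Big\{\theta\int_0^t\xi(B_s)\,ds\Big\}
&\ge(t-1-R)(\Lambda(\theta)-\eps)h(R)-CR\,(L+h(R))\\
&\qquad-R^{o(1)}\Big(1+\theta\,\E_0\int_0^1|\ol V(B_s)|\,ds\Big)\\
&=(\Lambda(\theta)-\eps-o(1))\,t\,h(t).
\end{align*}
Letting $\eps\to0$ along a sequence completes the proof of Theorems \ref{thm-}
and \ref{thm+}.
\end{proof}

\section*{Appendix}

Both identities below are also in \cite{Ch}. We include the computations for
completeness.

\begin{proof}[Proof of \eqref{Phi}]
The set $\{\beta K>u\}$ has volume $\omega_d(\beta/u)^{d/p}$, and
$\Psi(-v)=\int_0^v(1-e^{-u})\,du$. Since $1<d/p<2$, Fubini's theorem and an
integration by parts give
\[
\Phi(\beta)=\omega_d\beta^{d/p}\int_0^\infty(1-e^{-u})u^{-d/p}\,du
=\frac{p\,\omega_d}{d-p}\,\beta^{d/p}\int_0^\infty e^{-u}u^{1-d/p}\,du.
\]
The last integral is $\Gamma((2p-d)/p)$.
\end{proof}

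\begin{proof}[Proof of \eqref{M}]
Applied to $K1_{B(0,1)}$, inequality \eqref{sobolev} shows that $\int Kf^2dx$ is a
bounded quadratic form on $W^{1,2}(\R^d)$. The dilations
$f\mapsto s^{d/2}f(s\,\cdot)$ preserve $\|f\|_2$ and the ratio
$\int Kf^2dx/\|\nabla f\|_2^p$, and they let $\|\nabla f\|_2$ take every positive
value. Hence the constant $\sigma(d,p)$ in \eqref{sigma} is finite and, by density,
equals the supremum of this ratio over $\F$. It also follows that
\[
M(a)=\sup_{s>0}\Big\{a\,\sigma(d,p)s^p-\frac{s^2}{2}\Big\}.
\]
The supremum is attained at $s^{2-p}=p\,a\,\sigma(d,p)$, which gives \eqref{M}.
\end{proof}

\end{document}
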